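\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\f}{\mathfrak f}
\newcommand{\g}{\mathfrak g}
\newcommand{\rel}{\mathfrak r}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\ev}{\mathrm{ev}}

\title{Longitudes, colored finite type invariants, and the orientation of two-component links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kirk and Livingston studied a theory of finite type invariants of two-component links in which a component may cross itself but not the other component. We prove that rational invariants of this kind can distinguish a closed two-component link from its inverse. In fact there are infinitely many algebraically independent invariants which change sign under inversion, and all of them are concordance invariants. The simplest is an explicit cubic polynomial in coefficients of a longitude, and has type at most $20$. As an application, we find infinitely many links which have the Milnor invariants of the Whitehead link and are not concordant to their inverses.
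\end{abstract}

\maketitle

\section{Introduction}

Take an ordered, oriented link $L\subset S^3$, and reverse the orientation of every component to get its inverse $-L$. The quantum invariants of simple Lie algebras give the same symmetrized information about the two links, because of the Chevalley involution. It is an old question whether finite type invariants can do better.

For knots this is open. Kuperberg \cite{kup} recently showed that the answer is negative over $\Q$ through four loops. For two-component \emph{string} links the answer is positive, by Duzhin and Karev \cite{dk}. Lin \cite{lin96} detected the non-invertibility of links using invariants which have finite type with respect to \emph{marked} singular links. The difficulty with closed, unmarked links is that the invariants of a string link acquire an indeterminacy when it is closed up, and dividing by this indeterminacy usually destroys the finite type property.

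Closed two-component links have two standard finite type theories. In Vassiliev's, all crossing changes are allowed. In that of Kirk and Livingston \cite{kl}, only self-crossings may be changed; following Melikhov \cite{mel}, we call its invariants \emph{colored} finite type invariants. Kirk and Livingston analyzed the invariants of type one, and Melikhov showed that certain Milnor invariants lift to integer invariants of colored finite type. As far as we know, no rational invariant in either theory was known to detect the orientation of a two-component link.

Our main result, Theorem~\ref{main}, answers the orientation question for the Kirk--Livingston theory: rational colored finite type invariants do detect orientation. We do \emph{not} answer it for Vassiliev's theory. Our invariants live on links of linking number zero, and we do not extend them to ordinary Vassiliev invariants.

Most of the work goes into comparing the different presentations of one link group. We expand the longitude of the first component in powers of its meridian. The linear term is a series $\eta$ in one variable, which plays the role of the invariants of Kojima--Yamasaki \cite{ky} and Cochran \cite{coc} and is blind to inversion. The quadratic term gives an alternating series $\Psi$ in three variables, whose even part changes sign under inversion. The series $\Psi$ depends on the presentation, but we show that it does so only through a determinant which is linear in $\eta$.

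In Section~\ref{relation} we remove this indeterminacy by elimination, which leaves polynomials in Milnor's string link invariants. The idea of cancelling the indeterminacy of Milnor invariants in a polynomial is due to Mellor and Thurston \cite{mt}, who used it for link homotopy invariants of links with many components. The appendix carries out the first elimination by hand.

\section{An overview of Kirk and Livingston's theory}\label{overview}

All links and string links have two components, ordered and oriented. An invariant $v$ with values in $\Q$ extends to singular links by the usual rule $v(L_\times)=v(L_+)-v(L_-)$.

\begin{definition}
The invariant $v$ has \emph{colored type at most $r$} if it vanishes on every singular link with $r+1$ double points, each of which is a self-intersection of a component.
\end{definition}

Self-crossing changes preserve the linking number, so this is a separate condition for each value of $\lk$. A Vassiliev invariant of order at most $r$ has colored type at most $r$.

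We need three known results about longitudes. Let $F$ be the free group on $x,y$, let $F=F_1\supset F_2\supset\cdots$ be its lower central series, and let $\hat F=\varprojlim F/F_q$. Every link is the closure of a string link $\sigma$. The two meridians at one end of $\sigma$ identify $\hat F$ with the nilpotent completion of the group of $\sigma$. So the preferred longitudes are elements $w_1,w_2\in\hat F$. The exponent sum of $x$ in $w_1$ is zero, as is that of $y$ in $w_2$. The other two exponent sums equal $\lk$.

\begin{theorem}[Milnor \cite{mil}; Habegger and Lin \cite{hl90,hl98}]\label{artin}
\noindent\begin{enumerate}
\item The longitudes satisfy
\begin{equation}\label{product}
(w_1xw_1^{-1})(w_2yw_2^{-1})=xy .
\end{equation}
\item If $\pi$ is the group of the closure of $\sigma$, then $\pi/\pi_q$ is the quotient of $F/F_q$ by the relations $[x,w_1]=[y,w_2]=1$. Here $(x,w_1)$ and $(y,w_2)$ are meridian--longitude pairs.
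\item Every automorphism of $F/F_q$ which sends $x$ and $y$ to conjugates of themselves and fixes $xy$ has the form $x\mapsto w_1xw_1^{-1}$, $y\mapsto w_2yw_2^{-1}$ for some string link.
\end{enumerate}
\end{theorem}

\begin{theorem}[Bar-Natan \cite{bn}; Lin \cite{lin97}]\label{magnus}
The coefficient of a monomial of degree $n$ in the Magnus expansion of $w_1$ is a Vassiliev invariant of string links of order at most $n$.
\end{theorem}

\begin{theorem}[Stallings \cite{sta}; Casson \cite{cas}]\label{stallings}
If $L$ and $L'$ are concordant, then the inclusions of their exteriors into the exterior of the concordance induce isomorphisms on all lower central quotients of the fundamental groups. For each component, the two meridian--longitude pairs correspond up to simultaneous conjugation.
\end{theorem}

We can now state what we prove. The invariants are constructed in Section~\ref{relation}.

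\begin{theorem}\label{main}
There are $\Q$-valued invariants $v_{i,k}$ of two-component links, indexed by $i\geq0$ and $k\geq1$, with the following properties.
\begin{enumerate}
\item Each $v_{i,k}$ has colored finite type, and $v_{0,1}$ has colored type at most $20$.
\item Each $v_{i,k}$ is a concordance invariant.
\item $v_{i,k}(-L)=-v_{i,k}(L)$ for every link $L$.
\item The $v_{i,k}$ are algebraically independent. In particular none of them is zero, so each one distinguishes some link from its inverse.
\end{enumerate}
\end{theorem}

\section{Other presentations of the link group}\label{presentations}

Let $\f$ be the completed free Lie algebra over $\Q$ on $X$ and $Y$. We embed $\hat F$ in the group $\exp\f$ by $x=e^X$, $y=e^Y$. Write $\f^{(k)}$ for the part of $\f$ which has degree $k$ in $X$, and $\f^{\geq k}$ for the closed ideal of elements of degree at least $k$ in $X$. For a power series $f$ in one variable, put
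$$X_f=f(\ad_Y)X .$$

By Lazard elimination \cite{reu}, $\f^{\geq1}$ is the completed free Lie algebra on the elements $\ad_Y^nX$, $n\geq 0$. We regard it as sitting inside the completed tensor algebra on these elements, and we write the tensor $X_{f_1}\cdots X_{f_k}$ as the power series $f_1(s_1)\cdots f_k(s_k)$. This gives the following dictionary, which is used throughout.

\begin{fact}\label{dictionary}
The space $\f^{(1)}$ is $\Q[[s]]$. The space $\f^{(2)}$ consists of the antisymmetric series in $s$ and $t$, and
$$[X_f,X_g]=f(s)g(t)-g(s)f(t).$$
On $\f^{(k)}$, the operator $\ad_Y$ is multiplication by $s_1+\cdots+s_k$.
\end{fact}

\begin{definition}
Let $\sigma$ be a string link with $\lk=0$. Then $\Lambda=\log w_1$ lies in $\f^{\geq1}$.
\begin{enumerate}
\item Let $\eta(s)$ and $\Phi(s,t)$ be the components of $\Lambda$ in $\f^{(1)}$ and $\f^{(2)}$. Note that $\eta(0)=0$, since $x$ has exponent sum zero in $w_1$.
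\item On the plane $s+t+u=0$, put
$$\Psi(s,t,u)=\Phi(s,t)+\Phi(t,u)+\Phi(u,s).$$
This series is alternating in $s,t,u$. Let $\Psi^{\ev}$ be the sum of its terms of even degree.
\item For $h\in\Q[[s]]$, put
$$D_\eta(h)=\det\begin{pmatrix}h(s)&h(t)&h(u)\\ \eta(s)&\eta(t)&\eta(u)\\ 1&1&1\end{pmatrix}.$$
\end{enumerate}
\end{definition}

The goal of this section is to find out how much of this belongs to the closed link.

\begin{theorem}\label{indeterminacy}
Let $\sigma$ and $\sigma'$ be string links with $\lk=0$, with closures $L$ and $L'$. The series $\eta$ and $\eta'$ are even, and the following hold.
\begin{enumerate}
\item If $L'$ is concordant to $L$, then $\eta'=\eta$ and $\Psi^{\ev}-\Psi'^{\,\ev}=D_\eta(h)$ for some even series $h$.
\item If $L'$ is concordant to $-L$, then $\eta'=\eta$ and $\Psi^{\ev}+\Psi'^{\,\ev}=D_\eta(h)$ for some even series $h$.
\end{enumerate}
\end{theorem}

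\begin{proof}
We proceed in four steps. First we use \eqref{product} to see that $\eta$ is even and that one relator presents the link group. Next we show that two presentations differ only by conjugating $Y$ and adding consequences of this relator. Then we compute the effect of these two changes on $\Psi$. The last step keeps track of signs under inversion.

Let $\rel\subset\f$ be the closed ideal generated by $\log[x,w_1]$. Let $\g(L)$ be the complete Malcev Lie algebra of the group of $L$, that is, the inverse limit of the rational Lie algebras of the groups $\pi/\pi_q$.

\begin{claim}\label{even}
The series $\eta$ is even, and $\g(L)=\f/\rel$. Modulo $\f^{\geq3}$, the ideal $\rel$ consists of the elements
$$g(s+t)\,\bigl(\eta(t)-\eta(s)\bigr)\in\f^{(2)},\qquad g\in\Q[[s]].$$
\end{claim}

\begin{proof}
Rewrite \eqref{product} as
\begin{equation}\label{rewritten}
x^{-1}w_1xw_1^{-1}=yw_2y^{-1}w_2^{-1}.
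\end{equation}
So the second relation in Theorem~\ref{artin}(2) follows from the first, and $\g(L)=\f/\rel$.

Both $X$ and $\Lambda$ lie in $\f^{\geq1}$. Hence, modulo $\f^{\geq3}$, the logarithm of the relator is $[X,X_\eta]=\eta(t)-\eta(s)$. Bracketing with $X$ takes this into $\f^{\geq3}$, and bracketing with $Y$ multiplies it by $s+t$. This describes $\rel$.

Since $y$ has exponent sum zero in $w_2$, the element $W=\log w_2$ lies in $\f^{\geq1}$. Call its first two components $W_1$ and $W_2$. The right side of \eqref{rewritten} is $\exp(e^{\ad_Y}W)\exp(-W)$. Comparing logarithms in $\f^{(1)}$ gives $(e^s-1)W_1=0$, so $W_1=0$. Comparing them in $\f^{(2)}$ then gives
$$\eta(s)-\eta(t)=(e^{s+t}-1)\,W_2(s,t).$$
Now set $t=-s$.
\end{proof}

\begin{claim}\label{compare}
Put $\Lambda^*=\Lambda'$ in case (1), and $\Lambda^*(X,Y)=-\Lambda'(-X,-Y)$ in case (2). Then there is a $U\in\f^{\geq1}$ such that
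\begin{equation}\label{congruence}
\Lambda\equiv\Lambda^*\bigl(X,e^{\ad_U}Y\bigr)\pmod{\rel}.
\end{equation}
\end{claim}

\begin{proof}
Put $\epsilon=1$ in case (1) and $\epsilon=-1$ in case (2). The links $L$ and $-L$ have the same exterior, and the meridians and longitudes of one are the inverses of those of the other. So Theorem~\ref{stallings} gives a continuous isomorphism $\varphi\colon\g(L')\to\g(L)$ which takes the pair $(X,\Lambda')$ to a conjugate of the pair $(\epsilon X,\epsilon\Lambda)$, and takes $Y$ to a conjugate of $\epsilon Y$. After composing with an inner automorphism, we have
$$\varphi(X)=\epsilon X,\qquad \varphi(\Lambda')=\epsilon\Lambda,\qquad \varphi(Y)=\epsilon\, e^{\ad_U}Y$$
for some $U\in\f$. Therefore $\epsilon\Lambda\equiv\Lambda'(\epsilon X,\epsilon e^{\ad_U}Y)$ modulo $\rel$, which is \eqref{congruence}.

If $c$ is the coefficient of $Y$ in $U$, then $e^U=e^{U'}e^{cY}$ with $U'\in\f^{\geq1}$. Since $e^{\ad_U}Y=e^{\ad_{U'}}Y$, we may replace $U$ by $U'$.
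\end{proof}

Define $\eta^*$, $\Phi^*$ and $\Psi^*$ from $\Lambda^*$ just as $\eta$, $\Phi$ and $\Psi$ were defined from $\Lambda$.

\begin{claim}\label{change}
We have $\eta^*=\eta$, and $\Psi-\Psi^*=D_\eta(h)$ for some $h\in\Q[[s]]$.
\end{claim}

\begin{proof}
Let $X_f$ be the component of $U$ in $\f^{(1)}$. We work modulo $\f^{\geq3}$. We have
$$\Lambda^*\bigl(X,e^{\ad_U}Y\bigr)=e^{\ad_U}\Lambda^*\bigl(e^{-\ad_U}X,Y\bigr)
\qquad\text{and}\qquad e^{-\ad_U}X=X-[X_f,X].$$
So the right side of \eqref{congruence} equals
$$X_{\eta^*}+\Phi^*+[X_f,X_{\eta^*}]-\eta^*(\ad_Y)[X_f,X].$$
Since $\rel\subset\f^{\geq2}$, it follows that $\eta^*=\eta$. By Fact~\ref{dictionary} and Claim~\ref{even}, the components in $\f^{(2)}$ satisfy
$$\Phi-\Phi^*=f(s)\eta(t)-\eta(s)f(t)-\eta(s+t)\bigl(f(s)-f(t)\bigr)+g(s+t)\bigl(\eta(t)-\eta(s)\bigr)$$
for some $g$. Put $u=-s-t$ and $\tilde g(u)=-g(-u)$. As $\eta$ is even, $\eta(s+t)=\eta(u)$, and the equation becomes
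$$\Phi-\Phi^*=f(s)\bigl(\eta(t)-\eta(u)\bigr)+f(t)\bigl(\eta(u)-\eta(s)\bigr)+\tilde g(u)\bigl(\eta(s)-\eta(t)\bigr).$$
Sum over the cyclic permutations of $s,t,u$. The three terms on the right contribute $D_\eta(f)$, $D_\eta(f)$ and $D_\eta(\tilde g)$. So $h=2f+\tilde g$ works.
\end{proof}

Because $\eta$ is even, the even part of $D_\eta(h)$ is obtained by replacing $h$ with its even part. This proves (1). In case (2), the definition of $\Lambda^*$ gives
$$\eta^*(s)=\eta'(-s)=\eta'(s),\qquad \Phi^*(s,t)=-\Phi'(-s,-t).$$
Hence the even part of $\Psi^*$ is $-\Psi'^{\,\ev}$, and (2) follows from Claim~\ref{change} as well.
\end{proof}

It is convenient to restate the theorem in terms of symmetric functions. Put
\begin{gather*}
a=s^2,\qquad b=t^2,\qquad c=u^2,\\
A=a+b+c,\qquad C=abc,\qquad \Delta=(a-b)(a-c)(b-c).
\end{gather*}
On the plane $s+t+u=0$ we have $ab+bc+ca=A^2/4$. So every symmetric polynomial in $a,b,c$ becomes a polynomial in $A$ and $C$, which are algebraically independent. We give $A$ weight $1$ and $C$ weight $3$. Let $S_{p,q}\in\Q[A,C]$ be the Schur polynomial in $a,b,c$ of the partition $(p,q)$. It has weight $p+q$.

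\begin{proposition}\label{schur}
There is a unique series $\Theta=\sum\theta_{i,k}A^iC^k$ with $\Psi^{\ev}=\Delta\Theta$. If $\eta=\sum_{l\geq1}\beta_ls^{2l}$ and $h=\sum_{k\geq0}h_ks^{2k}$, then
\begin{equation}\label{delta}
D_\eta(h)/\Delta=\sum_{k>l\geq1}(h_k\beta_l-h_l\beta_k)\,S_{k-2,l-1}.
\end{equation}
\end{proposition}

\begin{proof}
Let $e_2,e_3$ be the elementary symmetric functions of $s,t,u$, and let $V=(s-t)(s-u)(t-u)$. The alternating polynomials on the plane are $V\cdot\Q[e_2,e_3]$. Those of even degree are $Ve_3\cdot\Q[e_2,e_3^2]$. Now $\Delta=-Ve_3$, $A=-2e_2$ and $C=e_3^2$, which proves the first statement.

For the second, expand the determinant bilinearly in $h$ and $\eta$. The term $h_0$ contributes nothing. For $k>l\geq1$, the determinant with rows $(a^k,b^k,c^k)$, $(a^l,b^l,c^l)$, $(1,1,1)$ is $\Delta S_{k-2,l-1}$, by the bialternant formula.
\end{proof}

Note that $\beta_l$ is a coefficient of $\Lambda$ in total degree $2l+1$. The part of $\Theta$ of weight $j$ depends linearly on the coefficients of $\Lambda$ in total degree $2j+8$.

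\section{Relation to colored finite type invariants}\label{relation}

We now look for polynomials in the $\beta_l$ and $\theta_{i,k}$ which do not change when an expression \eqref{delta} is added to $\Theta$. They come from a normal form.

\begin{lemma}\label{normal}
Suppose $\beta_1\neq0$. For every $\Theta\in\Q[[A,C]]$ there is a unique series
$$\Theta^\natural=\sum_{i\geq0,\ k\geq1}c_{i,k}A^iC^k$$
which is divisible by $C$ and differs from $\Theta$ by an expression \eqref{delta}. If $i+3k=j$, then $c_{i,k}$ is given by a universal formula. It is a linear combination of the coefficients of $\Theta$ of weight at most $j$, with coefficients in $\Q[\beta_1^{\pm1},\beta_2,\dots,\beta_{j+1}]$.
\end{lemma}

\begin{proof}
Since $D_\eta(\eta)=0$, we may subtract a multiple of $\eta$ from $h$ and assume that $h_1=0$. The part of \eqref{delta} of weight $j$ is then
$$\beta_1h_{j+2}\,S_{j,0}+\sum_{\substack{k>l\geq2\\ k+l=j+3}}(h_k\beta_l-h_l\beta_k)\,S_{k-2,l-1}.$$
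The sum involves only indices between $2$ and $j+1$.

The coefficient of $A^j$ in $S_{j,0}$ is not zero. To see this, evaluate at $(s,t,u)=(1,-1,0)$, where $A=2$, $C=0$ and $S_{j,0}=j+1$. So, once $h_2,\dots,h_{j+1}$ have been chosen, exactly one value of $h_{j+2}$ removes the term $A^j$ from $\Theta$. Solving for $h_2,h_3,\dots$ in turn gives existence, uniqueness and the form of the coefficients.
\end{proof}

\begin{definition}
Let $P_{i,k}=\beta_1^Nc_{i,k}$, where $N\geq0$ is the least exponent making this a polynomial in the $\beta_l$ and the coefficients of $\Theta$. If $L$ is the closure of a string link $\sigma$ with $\lk=0$, let $v_{i,k}(L)$ be the value of $P_{i,k}$ on the series $\eta$ and $\Theta$ of $\sigma$. If $\lk(L)\neq0$, let $v_{i,k}(L)=0$.
\end{definition}

\begin{proposition}\label{welldefined}
The number $v_{i,k}(L)$ is well defined, is a concordance invariant, and changes sign when $L$ is replaced by $-L$.
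\end{proposition}

\begin{proof}
The linking number is preserved by concordance and by inversion, so assume that it is zero. By the uniqueness in Lemma~\ref{normal},
$$P_{i,k}\bigl(\eta,\ \Theta+D_\eta(h)/\Delta\bigr)=P_{i,k}(\eta,\Theta)$$
whenever $\beta_1\neq0$. Both sides are polynomials in finitely many coefficients of $\eta$, $\Theta$ and $h$. So the identity also holds when $\beta_1=0$.

Theorem~\ref{indeterminacy}(1) now shows that string links with concordant closures give the same value. In particular the value does not depend on $\sigma$. The sign change follows from Theorem~\ref{indeterminacy}(2), since $P_{i,k}$ is linear in $\Theta$.
\end{proof}

\begin{proposition}\label{finitetype}
Give $\beta_l$ degree $2l+1$, and give a coefficient of $\Theta$ of weight $j$ degree $2j+8$. If $P_{i,k}$ has degree at most $r$, then $v_{i,k}$ has colored type at most $r$.
\end{proposition}

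\begin{proof}
A coefficient of $\log w_1$ in total degree $n$ is a polynomial in the Magnus coefficients of $w_1$, and in each of its terms the degrees of the factors add up to at most $n$. Orders of Vassiliev invariants add under multiplication. So by Theorem~\ref{magnus}, this coefficient is a Vassiliev invariant of string links of order at most $n$. Thus $P_{i,k}$, read as a polynomial in the coefficients of $\log w_1$, is a Vassiliev invariant of string links of order at most $r$. It is defined for every linking number.

Now take a singular link with $r+1$ double points, all of them self-intersections, and write it as the closure of a singular string link. All its resolutions have the same linking number. If that number is not zero, then $v_{i,k}$ vanishes on every resolution. If it is zero, then $v_{i,k}$ agrees with $P_{i,k}$ on every resolution, and the alternating sum vanishes.
\end{proof}

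It remains to produce links on which these invariants take many values. Let $\mathcal L_n=F_n/F_{n+1}$ be the degree $n$ part of the free Lie ring on $X,Y$ over $\Z$.

\begin{lemma}\label{realize}
Let $\sigma$ be a string link with $\lk=0$, and let $n\geq2$. Suppose that $M,N\in\mathcal L_n$ satisfy $[X,M]+[Y,N]=0$. Then there is a string link $\sigma'$ with $\lk=0$ such that $\Lambda'=\Lambda+M$ modulo terms of total degree greater than $n$.
\end{lemma}

\begin{proof}
Choose $m_1,m_2\in F_n$ representing $M$ and $N$. Consider the automorphism of $F/F_{n+2}$ which conjugates $x$ by $m_1w_1$ and $y$ by $m_2w_2$. The commutators $[m_1,x]$ and $[m_2,y]$ are central in $F/F_{n+2}$, and their product is trivial there by hypothesis. Together with \eqref{product}, this shows that the automorphism fixes $xy$. By Theorem~\ref{artin}(3) it comes from a string link $\sigma'$.

An element which commutes with $x$ modulo $F_{n+2}$ is a power of $x$ modulo $F_{n+1}$, because the centralizer of $X$ in the free Lie ring is $\Z X$. Both $w_1'$ and $m_1w_1$ have exponent sum zero in $x$. Hence $w_1'\equiv m_1w_1$ modulo $F_{n+1}$. Now take logarithms.
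\end{proof}

For a first example, take $\sigma$ trivial, $M=[Y,[Y,X]]$ and $N=-[X,[Y,X]]$. The hypothesis is the identity $t^2-s^2=(s+t)(t-s)$ in $\f^{(2)}$. So the set $\mathcal W$ of string links with $\lk=0$ and $\beta_1=1$ is not empty.

\begin{lemma}\label{lattice}
For each $j\geq3$ there is an integer $d>0$ with the following property. Let $\sigma\in\mathcal W$, and let an integer $z_{i,k}$ be given for each pair with $i\geq0$, $k\geq1$ and $i+3k=j$. Then there is a $\sigma'\in\mathcal W$ such that
$$c_{i,k}(\sigma')=\begin{cases}c_{i,k}(\sigma)& \text{if } i+3k<j,\\ c_{i,k}(\sigma)+d\,z_{i,k}&\text{if } i+3k=j.\end{cases}$$
\end{lemma}

\begin{proof}
Let $i+3k=j$, and let $p(s,t,u)=\Delta A^iC^k$, an alternating polynomial on the plane $s+t+u=0$. Let $M\in\f^{(2)}$ be the antisymmetric polynomial $M(s,t)=p(s,t,-s-t)$. As a Lie element it has total degree $n=2j+8$.

In the tensor notation of Section~\ref{presentations},
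$$[X,M]=M(s_2,s_3)-M(s_1,s_2).$$
When $s_1+s_2+s_3=0$ this is $p(s_2,s_3,s_1)-p(s_1,s_2,s_3)=0$. So $[X,M]=-(s_1+s_2+s_3)N$ for a polynomial $N$. The Dynkin projector onto Lie elements is a combination of permutations of the variables. It therefore commutes with multiplication by $s_1+s_2+s_3$, and this multiplication is injective. Hence $N$ is a Lie element, and $[X,M]+[Y,N]=0$.

Choose $d'>0$ so that $d'M$ and $d'N$ are integral for all the finitely many pairs $(i,k)$. Apply Lemma~\ref{realize} to the sum of these elements with coefficients $z_{i,k}$. The numbers $\beta_1,\dots,\beta_{j+1}$ are unchanged, since they occur in degrees less than $n$. Modulo terms of weight greater than $j$, the series $\Theta$ changes by $3d'\sum z_{i,k}A^iC^k$. This sum is its own normal form. So Lemma~\ref{normal} gives the result, with $d=3d'$.
\end{proof}

\begin{proposition}\label{independent}
The $v_{i,k}$ are algebraically independent on the closures of the string links in $\mathcal W$.
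\end{proposition}

\begin{proof}
On $\mathcal W$ we have $v_{i,k}=c_{i,k}$. Suppose that some nonzero polynomial in the $c_{i,k}$ vanishes on $\mathcal W$, and choose one for which the largest weight $j=i+3k$ of a variable is as small as possible. It is not a constant, since $\mathcal W$ is not empty.

View it as a polynomial in the variables of weight $j$, with coefficients in the variables of lower weight. Fix $\sigma\in\mathcal W$. By Lemma~\ref{lattice}, the polynomial obtained by evaluating these coefficients at $\sigma$ vanishes on a translate of a lattice of full rank. So every coefficient vanishes at $\sigma$. Since $\sigma$ was arbitrary, this contradicts the choice of $j$.
\end{proof}

Propositions~\ref{welldefined}, \ref{finitetype} and~\ref{independent} prove Theorem~\ref{main}, apart from the bound $20$, which is Lemma~\ref{cubic} below.

The links we have used are not distinguished from one another by Milnor's invariants.

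\begin{corollary}
There are infinitely many links $L_1,L_2,\dots$, all with the same $\bar\mu$-invariants as a Whitehead link, such that no two of $L_1,-L_1,L_2,-L_2,\dots$ are concordant.
\end{corollary}

\begin{proof}
By Lemma~\ref{lattice} with $j=3$, we can choose string links in $\mathcal W$ on whose closures $v_{0,1}$ takes nonzero values with distinct absolute values. This gives the statement about concordance.

For a string link in $\mathcal W$, the element $\Lambda$ starts in degree $3$, and the coefficient of $YYX$ is $\beta_1=1$. So the closure has $\lk=0$ and $\bar\mu(1122)=1$. These two facts determine all of its $\bar\mu$-invariants, by the relations in \cite{mil}, as follows. If one of the two indices occurs at most once in a sequence, the invariant vanishes because $\lk=0$. In length four, $\bar\mu(1212)=-2\bar\mu(1122)$.

Any other sequence, up to cyclic permutation, has length at least five. One index then occurs at least twice and the other at least three times. Two occurrences of the first cut the cyclic word into two arcs, and one of these arcs contains the second index twice. So $1122$ is a cyclic permutation of a proper subsequence, and the invariant is defined only modulo $1$.
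\end{proof}

\section{Appendix}

Here we compute the first invariant.

\begin{lemma}\label{cubic}
On links of linking number zero,
$$v_{0,1}=\beta_1^2\,(\theta_{0,1}-2\theta_{3,0})+2\beta_1\beta_2\,\theta_{2,0}-\tfrac12\beta_2^2\,\theta_{1,0}+\tfrac12(\beta_2\beta_3-3\beta_1\beta_4)\,\theta_{0,0}.$$
It has colored type at most $20$.
\end{lemma}

\begin{proof}
Using $ab+bc+ca=A^2/4$, the Schur polynomials of weight at most $3$ which occur in \eqref{delta} are
\begin{gather*}
S_{0,0}=1,\qquad S_{1,0}=A,\qquad S_{2,0}=\tfrac34A^2,\qquad S_{1,1}=\tfrac14A^2,\\
S_{3,0}=\tfrac12A^3+C,\qquad S_{2,1}=\tfrac14A^3-C.
\end{gather*}
Put $m_{kl}=h_k\beta_l-h_l\beta_k$. Adding \eqref{delta} to $\Theta$ changes its coefficients by
\begin{gather*}
\delta\theta_{0,0}=m_{21},\qquad \delta\theta_{1,0}=m_{31},\qquad \delta\theta_{2,0}=\tfrac34m_{41}+\tfrac14m_{32},\\
\delta\theta_{3,0}=\tfrac12m_{51}+\tfrac14m_{42},\qquad \delta\theta_{0,1}=m_{51}-m_{42}.
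\end{gather*}
In particular $\delta\theta_{0,1}-2\,\delta\theta_{3,0}=-\tfrac32m_{42}$. The $m_{kl}$ satisfy the Pl\"ucker relations
$$\beta_1m_{32}=\beta_2m_{31}-\beta_3m_{21},\qquad \beta_1m_{42}=\beta_2m_{41}-\beta_4m_{21}.$$
The first of these gives
$$3\beta_1m_{41}=4\beta_1\,\delta\theta_{2,0}-\beta_2\,\delta\theta_{1,0}+\beta_3\,\delta\theta_{0,0},$$
and the second then gives
$$3\beta_1^2m_{42}=4\beta_1\beta_2\,\delta\theta_{2,0}-\beta_2^2\,\delta\theta_{1,0}+(\beta_2\beta_3-3\beta_1\beta_4)\,\delta\theta_{0,0}.$$
So the polynomial in the statement is unchanged by \eqref{delta}.

On a normal form, every $\theta_{i,0}$ is zero, and the polynomial reduces to $\beta_1^2c_{0,1}$. It therefore equals $\beta_1^2c_{0,1}$ whenever $\beta_1\neq0$. As it is not divisible by $\beta_1$, it is $P_{0,1}$. Finally, its terms have degrees
$$3+3+14,\qquad 3+5+12,\qquad 5+5+10,\qquad 5+7+8,\qquad 3+9+8$$
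in the sense of Proposition~\ref{finitetype}, and each of these is $20$.
\end{proof}

\end{document}
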